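\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\title[The anisotropic Cartan--Hadamard inequality]{A proof of the anisotropic Cartan--Hadamard inequality for CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Wulff inequality of $\R^n$ holds, with the same constant, in every locally finite $\CAT$ cube complex of dimension $n\geq2$ and for every norm that has the symmetries of the cube. Equality holds only for isometrically embedded Wulff shapes. This solves the Cartan--Hadamard problem for all the $\ell^p$ metrics, $1\leq p\leq\infty$, on such complexes.

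We also obtain the vertex-isoperimetric inequality, with optimal constant, for finite sets of cubes in a $\CAT$ cubulation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $\CAT$ cube complex is a simply connected complex of unit cubes whose vertex links are flag simplicial complexes. If every cube is given the $\ell^p$ norm, the resulting length space is nonpositively curved in a sense that depends on $p$. It is $\CAT$ for $p=2$ \cite{Gromov87}, Busemann convex for $1<p<\infty$ \cite{HHP}, median for $p=1$ \cite{Chepoi}, and injective for $p=\infty$ \cite{Miesch}. The Cartan--Hadamard problem for this space asks whether a region needs at least as much perimeter as a region of the same volume in the flat model $(\R^n,\ell^p)$. For $p=2$, a positive answer follows from the recent sharp filling inequality in $\CAT$ spaces \cite{OpenAI2}, see also \cite{Lytchak}. That theorem does not apply when the norm is not Euclidean.

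In this paper, we give a positive answer for every $p$ and in every dimension. In fact, we treat every norm that can be placed on the cubes without a choice of coordinates.

We call a convex body $W\subset\R^n$ \emph{cubically symmetric} if it is invariant under permutations and sign changes of the coordinates. On a cube complex $X$ of dimension $n$, such a body defines a length metric $d_W$ and a perimeter $P_W$. The volume $|E|$ is Lebesgue measure on the $n$-cubes. A \emph{flat Wulff shape} is an isometric copy in $X$ of a dilate of $W$, placed compatibly with the cubes. Section~\ref{sec:notation} contains the precise definitions.

\begin{theorem}\label{thm:main}
Let $X$ be a locally finite $\CAT$ cube complex of dimension $n\geq 2$, and let $W\subset\R^n$ be cubically symmetric. Then every measurable set $E\subset X$ of finite volume satisfies
\begin{equation}\label{eq:main}
P_W(E)\geq n|W|^{1/n}|E|^{(n-1)/n}.
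\end{equation}
Moreover, if $|E|>0$, equality holds if and only if $E$ coincides, up to a null set, with a flat Wulff shape.
\end{theorem}

\begin{remark}[Sharpness]
The right-hand side of \eqref{eq:main} is the perimeter of the dilate of $W$ with volume $|E|$. Small dilates fit inside a cube, so the constant is optimal in each $X$. The complex may branch and may have boundary. The hypothesis on the dimension is needed, since the union of all the $n$-faces of $[0,1]^{n+1}$ has no perimeter.
\end{remark}

Two consequences are proved in Subsection~\ref{ssec:cor}. The first says that a single Euclidean competitor serves for all norms at once.

\begin{corollary}\label{cor:one}
Let $X$ be as in Theorem~\ref{thm:main}, and let $E\subset X$ have finite perimeter and finite positive volume. There is a cubically symmetric body $K\subset\R^n$ such that $|K|=|E|$ and $P_W(K)\leq P_W(E)$ for every cubically symmetric $W$.
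\end{corollary}

The second is a Brunn--Minkowski inequality. We say that $X$ has \emph{no free facets} if each $(n-1)$-face of an $n$-cube lies in at least two $n$-cubes. Cubulated manifolds without boundary have this property.

\begin{corollary}\label{cor:BM}
Let $X$ and $W$ be as in Theorem~\ref{thm:main}, and suppose that $X$ has no free facets. If $|E|>0$ and $r>0$, then
\[
\bigl|\{x\in X:d_W(x,E)\leq r\}\bigr|^{1/n}\geq|E|^{1/n}+r|W|^{1/n}.
\]
\end{corollary}

Next, we state our discrete result, which is proved in Section~\ref{sec:discrete}. For a set $A$ of $n$-cubes, let $\partial A$ be the set of $n$-cubes outside $A$ that share an $(n-1)$-face with a cube of $A$.

\begin{theorem}\label{thm:vertex}
Let $X$ be a locally finite $\CAT$ cube complex of dimension $n\geq2$ with no free facets. Every finite set $A$ of $n$-cubes satisfies
\[
\#\partial A\geq\frac{2n}{(n!)^{1/n}}\,(\#A)^{(n-1)/n}.
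\]
The constant is optimal for the standard cubulation of $\R^n$.
\end{theorem}

\begin{remark}[Scope]
The question answered by Theorem~\ref{thm:main} makes sense in other Busemann convex spaces modelled on a normed space. Our argument needs hyperplanes and does not reach those spaces. Theorem~\ref{thm:vertex} gives the optimal constant, but not the exact minimum of $\#\partial A$ for each value of $\#A$.
\end{remark}

\subsection{Brief history of the problem.}
For Riemannian manifolds, the Cartan--Hadamard conjecture was proved by Weil \cite{Weil} for $n=2$, by Kleiner \cite{Kleiner} for $n=3$, and by Croke \cite{Croke} for $n=4$. In 2026, Chen, Ghomi, and Wang \cite{CGW1,CGW2} went beyond dimension four, and proofs in all dimensions appeared in \cite{OpenAI1,OpenAI2,ADNR}. The filling theorem of \cite{OpenAI2} covers all proper $\CAT$ spaces. It contains \eqref{eq:main} when $W$ is the round ball and the boundary is measured as an integral current.

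In a normed space, \eqref{eq:main} is the Wulff inequality. Its equality case is due to Taylor \cite{Taylor} and to Fonseca and M\"uller \cite{FM}. In spaces with a convex metric, isoperimetric inequalities with the Euclidean exponent follow from the work of Gromov \cite{Gromov83} and Wenger \cite{Wenger}, but their constants are not sharp.

\subsection{Brief history of the discrete problem.}
In $\mathbb{Z}^n$, the optimal constant for the edge boundary comes from the Loomis--Whitney inequality \cite{LW}, and the vertex problem was solved by Wang and Wang \cite{WW}. Angel, Benjamini, and Horesh \cite{ABH} proved vertex and edge versions of Weil's theorem for planar triangulations with minimal degree six. They asked for versions in higher dimensions, and proposed $\CAT$ cubulations as the setting. For sets of cubes in that setting, Theorem~\ref{thm:vertex} gives the optimal vertex constant. Theorem~\ref{thm:main} with $W=[-1,1]^n$ gives the optimal edge constant, which is $2n$.

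\subsection{What is new?}
Our proof follows Gromov's proof of the Wulff inequality \cite{GromovApp}, which applies the divergence theorem to Knothe's triangular map \cite{Knothe}. That map depends on an ordered system of coordinates, and $X$ has none. Already for five squares around a vertex, the two coordinate directions are exchanged along a loop.

We show that global coordinates are not needed. We build a Knothe map on each cube for each ordering of its hyperplanes, and we use all orderings together. The resulting vector fields are discontinuous across the faces of the cubes. The main observation is that nonpositive curvature gives every jump the favourable sign. The argument uses no minimizers, no regularity theory, and none of the known cases of the Cartan--Hadamard conjecture. In particular, it gives an elementary proof for $p=2$ as well.

\subsection{Overview of the strategy of the proof.}
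There are three steps.
\begin{enumerate}
\item In Section~\ref{sec:field}, we construct the vector fields and prove a Sobolev inequality, with a remainder, for functions that are smooth and positive on finitely many cubes.
\item In Section~\ref{sec:reduction}, we reduce the general inequality to this case.
\item In Subsection~\ref{ssec:equality}, we show that a vanishing remainder arranges the hyperplanes that meet $E$ into exactly $n$ nested families. These families provide global coordinates on $E$, and the Euclidean equality case then applies.
\end{enumerate}

\section{Notation}\label{sec:notation}

From now on, $X$ and $W$ are as in Theorem~\ref{thm:main}. We set
\[
n':=\frac{n}{n-1},\qquad \varphi(\xi):=\max_{y\in W}\langle y,\xi\rangle,\qquad b:=\varphi(e_1).
\]
We write $a_+:=\max\{a,0\}$ and $a_-:=\max\{-a,0\}$. A \emph{facet} is an $(n-1)$-face of an $n$-cube of $X$. We give each $k$-cube the norm whose unit ball is $W\cap\R^k$, and $d_W$ is the induced length metric. The symmetries of $W$ make this independent of the cube coordinates.

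\subsection{Hyperplanes.}
Two distinct hyperplanes \emph{cross} if they both cross some cube. We recall the following standard facts, see \cite[Section~4]{Sageev} and \cite{Chepoi}.

\begin{proposition}[Properties of hyperplanes]\label{prop:hyp}
The following hold in a $\CAT$ cube complex.
\begin{enumerate}[\upshape (i)]
\item Each $k$-cube is crossed by exactly $k$ hyperplanes, one for each coordinate direction.
\item Each hyperplane $h$ has a continuous coordinate $t_h:X\to[0,1]$. On a cube crossed by $h$, it is the coordinate transverse to $h$. On any other cube, it is identically $0$ or identically $1$.
\item The functions $t_h$ separate the vertices, and a cube is determined by its vertices.
\item Two distinct hyperplanes $h,k$ cross if and only if $(t_h,t_k)$ takes all four values of $\{0,1\}^2$ on the vertices.
\item Finitely many pairwise crossing hyperplanes cross a common cube.
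\end{enumerate}
\end{proposition}

An \emph{orientation} of $h$ is a choice between $t_h$ and $1-t_h$. By (v), our complex has no $n+1$ pairwise crossing hyperplanes.

\subsection{Perimeter.}
We use the theory of $BV$ functions as in \cite{AFP}. Let $u\geq0$ be a function whose restriction $u_Q$ to the interior of each $n$-cube $Q$ is in $BV$. On a facet $F$, we use traces to define
\[
J_F(u):=\Bigl(2\max_{Q\supset F}u_Q-\sum_{Q\supset F}u_Q\Bigr)_+,
\]
where $Q$ runs over the $n$-cubes that contain $F$. We set
\begin{equation}\label{eq:energy}
\cE(u):=\sum_Q\int_{\inte Q}\varphi(Du_Q)+b\sum_F\int_FJ_F(u)\,d\cH^{n-1}.
\end{equation}
The perimeter is $P_W(E):=\cE(1_E)$. It is $+\infty$ if some restriction of $1_E$ is not in $BV$.

Notice that $J_F(1_E)$ equals $1$ where exactly one of the traces is $1$, and vanishes elsewhere. On a cubulated manifold, $P_W$ is therefore the usual anisotropic perimeter, including the part that lies on $\partial X$. Along a branching facet, nothing is charged where $E$ occupies two or more of the adjacent cubes.

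\begin{definition}
Let $W'\subset\R^n$ be a translate of a dilate of $W$, and let $\iota:(W',\|\cdot\|_W)\to(X,d_W)$ be an isometric embedding. Suppose that, for each unit lattice cube $C$ meeting $\inte W'$, the map $\iota|_{C\cap W'}$ is the restriction of a cubical isomorphism from $C$ onto an $n$-cube of $X$. Then $\iota(W')$ is called a \emph{flat Wulff shape}.
\end{definition}

\section{Preliminary results}

The curvature and dimension hypotheses enter through the next lemma.

\begin{lemma}\label{lem:disjoint}
\begin{enumerate}[\upshape (i)]
\item An $n$-cube of $X$ is determined by the set of hyperplanes that cross it.
\item Let $Q_1,\dots,Q_d$ be distinct $n$-cubes with a common facet $F$. Let $k_j$ be the hyperplane that crosses $Q_j$ but not $F$, oriented so that $t_{k_j}=0$ on $F$. Then the sets $\{t_{k_j}>0\}$ are pairwise disjoint in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
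(i) Suppose that $Q\neq Q'$ are crossed by the same hyperplanes $h_1,\dots,h_n$. By Proposition~\ref{prop:hyp}(iii), some other coordinate $t_h$ equals $0$ on one of the two cubes and $1$ on the other. By Proposition~\ref{prop:hyp}(iv), $h$ crosses every $h_i$. This gives $n+1$ pairwise crossing hyperplanes, which is impossible.

(ii) It suffices to consider $k_1$ and $k_2$, which are distinct by (i). Each of them crosses the $n-1$ hyperplanes of $F$, so they do not cross each other. The pair $(t_{k_1},t_{k_2})$ takes the value $(0,0)$ on $F$, the value $(1,0)$ at a vertex of $Q_1$, and the value $(0,1)$ at a vertex of $Q_2$. If both coordinates were positive at some point, a cube containing that point would have a vertex with value $(1,1)$. This contradicts Proposition~\ref{prop:hyp}(iv).
\end{proof}

We also need the conditional quantile functions of $W$. Let $W_i$ be the projection of $W$ onto the first $i$ coordinates. For $y\in\inte W_i$, put
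\[
w_i(y):=\cH^{n-i}\bigl(\{z\in\R^{n-i}:(y,z)\in W\}\bigr).
\]
Thus $w_0=|W|$ and $w_n=1$. By Brunn's concavity theorem, each $w_i$ is positive and continuous on $\inte W_i$.

\begin{lemma}\label{lem:quantile}
Let $1\leq i\leq n$ and $y\in\inte W_{i-1}$. There is a continuous, strictly increasing function $\gamma_y:[0,1]\to[-b,b]$, of class $C^1$ on $(0,1)$, such that
\begin{equation}\label{eq:quantile}
(y,\gamma_y(s))\in\inte W_i,\qquad \gamma_y'(s)=\frac{w_{i-1}(y)}{w_i(y,\gamma_y(s))}\qquad\text{for }0<s<1.
\end{equation}
It satisfies $\gamma_y(1-s)=-\gamma_y(s)$, it is unchanged by sign changes of the coordinates of $y$, and it is Borel in $(y,s)$. For $i=1$ we write $\gamma$ for this function, and $\gamma(1)=b$.
\end{lemma}

\begin{proof}
The set $\{r:(y,r)\in\inte W_i\}$ is an interval $(-c,c)$ with $0<c\leq b$, and $c=b$ if $i=1$. By Fubini's theorem,
\[
r\longmapsto\frac{1}{w_{i-1}(y)}\int_{-c}^rw_i(y,\tau)\,d\tau
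\]
is an increasing homeomorphism from $[-c,c]$ onto $[0,1]$. It has a positive continuous derivative on $(-c,c)$. We let $\gamma_y$ be its inverse. The symmetries follow from those of $W$.
\end{proof}

\section{The inequality for positive smooth functions}\label{sec:field}

Let $\cQ$ be a finite nonempty set of $n$-cubes. A function $u$ is \emph{admissible on $\cQ$} if $u_Q$ extends to a smooth positive function on the closed cube for each $Q\in\cQ$, and $u_Q=0$ for $Q\notin\cQ$. No continuity across facets is required.

An \emph{ordering} of an $n$-cube is an ordering of the $n$ hyperplanes that cross it. In the situation of Lemma~\ref{lem:disjoint}(ii), we identify the orderings of $Q_j$ with those of $Q_l$ by replacing $k_j$ with $k_l$.

\begin{proposition}\label{prop:field}
Let $\rho$ be admissible on $\cQ$, with $\int_X\rho=1$. For each $Q\in\cQ$ and each ordering $\sigma$ of $Q$, there is a Borel vector field $Z^\sigma$ on $\inte Q$ with the following properties.
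\begin{enumerate}[\upshape (i)]
\item $Z^\sigma$ takes values in $W$.
\item When the other coordinates are fixed in $(0,1)$, the component $Z^\sigma_i$ is a $C^1$ function of the $i$-th coordinate. It has positive derivative and extends continuously to $[0,1]$. Furthermore,
\begin{equation}\label{eq:jac}
\prod_{i=1}^n\partial_iZ^\sigma_i=|W|\rho.
\end{equation}
\item Let $Q_1,\dots,Q_d$ be the cubes of $\cQ$ that contain a facet $F$. Let $z_j^\sigma$ be the outward normal component on $F$ of the field $Z^\sigma$ of $Q_j$. Then, on the relative interior of $F$,
\begin{equation}\label{eq:jump}
z_j^\sigma\leq b,\qquad z_j^\sigma+z_l^\sigma\leq0\quad\text{for }j\neq l.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma=(h_1,\dots,h_n)$, and let $x\in\inte Q$ have coordinates $x_i=t_{h_i}(x)\in(0,1)$. For $0\leq i\leq n$, define the measure
\[
\mu_i:=\sum_{Q'}\rho_{Q'}\,\cH^{n-i}\big|_{Q'\cap\{t_{h_1}=x_1,\dots,\,t_{h_i}=x_i\}},
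\]
where $Q'$ runs over all the cubes of $\cQ$ that are crossed by each of $h_1,\dots,h_i$. Let $m_i>0$ be its total mass, which is continuous in $(x_1,\dots,x_i)$. We have $m_0=1$, and Lemma~\ref{lem:disjoint}(i) gives $m_n=\rho(x)$. For $1\leq i\leq n$, set
\[
s_i:=\frac{\mu_{i-1}(\{t_{h_i}<x_i\})}{m_{i-1}}.
\]
Since $\rho>0$ on $Q$, we have $0<s_i<1$. A cube that is not crossed by $h_i$ contributes to the numerator an amount that does not depend on $x_i$. Fubini's theorem on the remaining cubes gives
\begin{equation}\label{eq:ds}
\partial_is_i=\frac{m_i}{m_{i-1}}.
\end{equation}
We define the components of $Z^\sigma$ recursively by
\begin{equation}\label{eq:Z}
Z_i:=\gamma_{(Z_1,\dots,Z_{i-1})}(s_i).
\end{equation}
Reversing the orientation of $h_i$ replaces $s_i$ by $1-s_i$. By Lemma~\ref{lem:quantile}, this changes the sign of $Z_i$ and leaves the other components unchanged. Hence the vector field does not depend on the orientations.

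Notice that $\mu_i$, $s_i$ and $Z_i$ depend only on $h_1,\dots,h_i$ and on $x_1,\dots,x_i$. They do not depend on which cube crossed by these hyperplanes contains $x$.

Property (i) follows from \eqref{eq:quantile}. By \eqref{eq:quantile} and \eqref{eq:ds},
\[
\partial_iZ_i=\frac{w_{i-1}(Z_1,\dots,Z_{i-1})}{w_i(Z_1,\dots,Z_i)}\,\frac{m_i}{m_{i-1}}>0.
\]
The product of these numbers telescopes to $|W|\rho$. Since $Z_i$ is bounded and monotone in $x_i$, it extends continuously to $x_i\in[0,1]$. This proves (ii).

For (iii), orient the hyperplanes $k_j$ as in Lemma~\ref{lem:disjoint}(ii), and let $i$ be their common position in $\sigma$. The hyperplanes $h_1,\dots,h_{i-1}$ cross $F$. At a given point of $F$, the measure $\mu_{i-1}$ and the vector $y=(Z_1,\dots,Z_{i-1})$ are therefore the same for all the cubes $Q_j$. Put
\[
a_j:=\frac{\mu_{i-1}(\{t_{k_j}>0\})}{m_{i-1}}.
\]
As we approach $F$ inside $Q_j$, the number $s_i$ tends to $1-a_j$. The outward normal is $-\partial_i$, so
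\begin{equation}\label{eq:flux}
z_j^\sigma=-\gamma_y(1-a_j)=\gamma_y(a_j)\leq b.
\end{equation}
By Lemma~\ref{lem:disjoint}(ii), we have $\sum_ja_j\leq1$. Thus, for $j\neq l$,
\[
z_j^\sigma=\gamma_y(a_j)\leq\gamma_y(1-a_l)=-z_l^\sigma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $u$ be admissible on $\cQ$, and let $Z^\sigma$ be the fields associated with $\rho=u^{n'}/\int_Xu^{n'}$. Then
\begin{equation}\label{eq:remainder}
\begin{aligned}
\cE(u)-n|W|^{1/n}\|u\|_{L^{n'}}
&\geq\frac1{n!}\sum_{Q,\sigma}\int_Qu\,\bigl(\dv Z^\sigma-n(|W|\rho)^{1/n}\bigr)\\
&\quad+\frac1{n!}\sum_{F,\sigma}\int_F\Bigl(bJ_F(u)-\sum_ju_{Q_j}z_j^\sigma\Bigr),
\end{aligned}
\end{equation}
where the sums run over the cubes of $\cQ$ and over their facets. Every integrand on the right-hand side is nonnegative.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:field}(ii) allows us to integrate by parts along each coordinate line of $Q$. Since $-Z^\sigma\in W$, we obtain
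\[
\int_Qu\,\dv Z^\sigma\leq\int_Q\varphi(\nabla u)+\sum_{F\subset Q}\int_Fu_Q\,z_Q^\sigma,
\]
where $z_Q^\sigma$ is the outward normal component. We average over $\sigma$ and sum over $Q$. Since $\int_Xu\rho^{1/n}=\|u\|_{L^{n'}}$, this gives \eqref{eq:remainder}.

The integrands on the cubes are nonnegative by \eqref{eq:jac} and the arithmetic--geometric mean inequality. On a facet, there is nothing to prove where all the $z_j^\sigma$ are nonpositive. Where, say, $z_1^\sigma>0$, \eqref{eq:jump} gives
\[
\sum_ju_{Q_j}z_j^\sigma\leq z_1^\sigma\Bigl(u_{Q_1}-\sum_{j\geq2}u_{Q_j}\Bigr)\leq bJ_F(u).\qedhere
\]
\end{proof}

\section{Main reduction}\label{sec:reduction}

We now pass to general functions. The equality case will use the approximating sequence itself, so we include it in the statement. An $n$-cube is \emph{essential} for $u$ if $u_Q$ is not zero almost everywhere.

\begin{proposition}\label{prop:reduction}
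Let $u\in L^1(X)\cap L^\infty(X)$ be nonnegative and nonzero, with $\cE(u)<\infty$. There are functions $u_k$, admissible on finite sets $\cQ_k$ of essential cubes, such that:
\begin{enumerate}[\upshape (i)]
\item each essential cube $Q$ belongs to $\cQ_k$ for large $k$, and the traces of $(u_k)_Q$ converge in $L^1(\partial Q)$ to the trace of $u_Q$;
\item $u_k\to u$ in $L^{n'}(X)$, and $\limsup_k\cE(u_k)\leq\cE(u)$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:sobolev}
\cE(u)\geq n|W|^{1/n}\|u\|_{L^{n'}}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $o\in X$ and let $\chi_k:=\min\{1,(2-d_W(o,\cdot)/k)_+\}$. Since $X$ is locally finite and has finite dimension, the support of $\chi_k$ meets finitely many cubes. The function $\chi_k$ is continuous, so $J_F(\chi_ku)=\chi_kJ_F(u)$. Also, $\varphi(\nabla\chi_k)\leq1/k$ almost everywhere. Hence
\[
\cE(\chi_ku)\leq\cE(u)+\frac1k\|u\|_{L^1}.
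\]
Moreover, $\chi_ku\to u$ in $L^{n'}$, and $\chi_k=1$ on any given cube for large $k$.

Let $\cQ_k$ be the set of essential cubes of $\chi_ku$. On each of them, we extend $\chi_ku$ to $\R^n$ by even reflections, mollify at scale $\varepsilon$, and add the constant $\varepsilon$. The result is admissible on $\cQ_k$. The derivative of the reflected function does not charge the boundary of the cube. Thus, as $\varepsilon\to0$, these functions converge to $\chi_ku$ strictly in $BV$ on each cube, and also in $L^{n'}$. Strict convergence implies $L^1$ convergence of the traces \cite[Theorem~3.88]{AFP} and convergence of the integrals of $\varphi$ \cite[Theorem~2.39]{AFP}. Choosing $\varepsilon$ small enough for each $k$, we obtain (i) and (ii). Finally, \eqref{eq:sobolev} follows from Lemma~\ref{lem:smooth}.
\end{proof}

\section{Proof for sets of finite perimeter}

\subsection{The inequality.}
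We may assume that $|E|>0$ and $P_W(E)<\infty$. Then \eqref{eq:main} is \eqref{eq:sobolev} for $u=1_E$.

A flat Wulff shape $\iota(W')$ has the same volume as $W'$, and the same perimeter inside the cubes. Facets contribute nothing at the images of interior points of $W'$. Hence $P_W(\iota(W'))\leq P_W(W')$, and equality holds in \eqref{eq:main}.

\subsection{Proof of Corollaries~\ref{cor:one} and~\ref{cor:BM}.}\label{ssec:cor}
For Corollary~\ref{cor:one}, choose coordinates on each $n$-cube. Push forward the measure $\cH^{n-1}$ on the reduced boundary of $E$ inside the cubes to $\mathbb{S}^{n-1}$ by the unit normal. Add an atom at $e_1$ of mass $\sum_F\int_FJ_F(1_E)$, and average over the symmetries of the cube. We obtain a finite measure $S$ such that
\[
P_W(E)=\int_{\mathbb{S}^{n-1}}\max_{y\in W}\langle y,\xi\rangle\,dS(\xi)
\]
for every cubically symmetric $W$. By \eqref{eq:main}, $S\neq0$. By symmetry, $S$ is centred and is not concentrated on a great subsphere.

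Minkowski's existence and uniqueness theorems \cite[Chapter~8]{Schneider} give a cubically symmetric body $K_0$ with surface area measure $S$. Thus $P_W(K_0)=P_W(E)$ for every $W$. Taking $W=K_0$ in \eqref{eq:main}, we find
\[
n|K_0|=P_{K_0}(E)\geq n|K_0|^{1/n}|E|^{(n-1)/n}.
\]
Hence $|K_0|\geq|E|$, and we let $K$ be the dilate of $K_0$ with volume $|E|$.

For Corollary~\ref{cor:BM}, let $f:=d_W(\cdot,E)$ and $V(\tau):=|\{f\leq\tau\}|$. We may assume that $V(r)<\infty$. For $0\leq\tau<\tau+\delta\leq r$, consider
\[
u:=\min\{1,(\tau+\delta-f)_+/\delta\}.
\]
This function is continuous and there are no free facets, so $J_F(u)=0$ for every $F$. Since $\varphi(\nabla f)\leq1$ almost everywhere, \eqref{eq:sobolev} yields
\[
\frac{V(\tau+\delta)-V(\tau)}{\delta}\geq n|W|^{1/n}V(\tau)^{(n-1)/n}.
\]
The nondecreasing function $V^{1/n}$ therefore has derivative at least $|W|^{1/n}$ almost everywhere. As $V(0)\geq|E|$, the corollary follows.

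\subsection{The equality case.}\label{ssec:equality}
Suppose that $0<|E|<\infty$ and that equality holds in \eqref{eq:main}. After dilating $W$, we may assume that $|W|=|E|$. Let $\mu$ be the probability measure with density $1_E/|E|$, and let $u_k$ be given by Proposition~\ref{prop:reduction} for $u=1_E$. The associated densities $\rho_k$ converge to $1_E/|E|$ in $L^1(X)$. The left-hand side of \eqref{eq:remainder} tends to zero along $u_k$. Hence so does each integral on the right-hand side.

For an oriented hyperplane $h$ and $0<t<1$, define
\[
s_h(t):=\mu(\{t_h<t\}),\qquad \alpha_h:=\mu(\{t_h=0\}),\qquad \beta_h:=\mu(\{t_h<1\}).
\]
The function $s_h$ is absolutely continuous and increases from $\alpha_h$ to $\beta_h$. Its derivative is
\[
m_h(t):=\frac{1}{|E|}\sum_Q\cH^{n-1}(E\cap Q\cap\{t_h=t\}),
\]
where $Q$ runs over the $n$-cubes crossed by $h$. We call $h$ \emph{active} if it crosses an essential cube, that is, if $\alpha_h<\beta_h$.

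\medskip
\noindent\textit{Step 1: For every active $h$,}
\begin{equation}\label{eq:slope}
\gamma'(s_h(t))\,m_h(t)=1\qquad\textit{for almost every $t$ with }0<s_h(t)<1.
\end{equation}

Let $Q$ be an essential cube crossed by $h$, and let $\sigma$ be an ordering of $Q$ that begins with $h$. Along a subsequence, and almost everywhere on $E\cap Q$, we have $u_k\to1$ and $|W|\rho_k\to1$, and the first integrand in \eqref{eq:remainder} tends to zero. The $n$ positive numbers $\partial_iZ^\sigma_i$ then have product tending to $1$ and sum tending to $n$. So each of them tends to $1$.

By \eqref{eq:Z}, the first of these numbers is $\gamma'(s_h^k)\,m_h^k$, where $s_h^k$ and $m_h^k$ are the analogues of $s_h$ and $m_h$ for $\rho_k$. We have $s_h^k\to s_h$ uniformly and $m_h^k\to m_h$ in $L^1(0,1)$. This proves \eqref{eq:slope} for almost every $t$ with $0<s_h(t)<1$ and $m_h(t)>0$.

Suppose that $m_h$ vanishes on a subset of $\{0<s_h<1\}$ of positive measure. For almost every $t$ in that subset, both traces of $1_E$ on $\{t_h=t\}$ vanish in every cube. The sets $E_-:=E\cap\{t_h<t\}$ and $E_+:=E\cap\{t_h>t\}$ then have positive volume, and
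\[
P_W(E)=P_W(E_-)+P_W(E_+).
\]
We apply \eqref{eq:main} to both sets. Since $v\mapsto v^{(n-1)/n}$ is strictly subadditive, this contradicts the equality for $E$.

\medskip
\noindent\textit{Step 2: Every active $h$ with $\beta_h<1$ has a successor.} By a successor we mean an oriented active hyperplane $h'$ such that
\begin{equation}\label{eq:succ}
\{t_h<1\}\subset\{t_{h'}=0\},\qquad \beta_h=\alpha_{h'}.
\end{equation}

By \eqref{eq:slope}, the essential limit of $m_h$ at $t=1$ is $1/\gamma'(\beta_h)>0$. The area of $E\cap Q\cap\{t_h=t\}$ is essentially bounded by $|E\cap Q|+|D1_E|(\inte Q)$, and these bounds are summable over $Q$. By dominated convergence, there is an essential cube $Q_1$ crossed by $h$ such that the trace of $1_E$ equals $1$ on a subset of positive measure of the facet $F:=Q_1\cap\{t_h=1\}$.

Let $Q_1,\dots,Q_d$ be the essential cubes that contain $F$. Let $k_j$ be as in Lemma~\ref{lem:disjoint}(ii), and set $a_j:=\mu(\{t_{k_j}>0\})$. Then $a_1=\beta_h$ and $\sum_ja_j\leq1$. We pass to the limit in the facet integral of \eqref{eq:remainder}, for an ordering that begins with $k_j$. By \eqref{eq:flux}, we obtain
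\begin{equation}\label{eq:faceeq}
bJ_F(1_E)(x)=\sum_{j\in I(x)}\gamma(a_j)\qquad\text{for almost every }x\in F,
\end{equation}
where $I(x)$ is the set of indices $j$ for which the trace from $Q_j$ equals $1$ at $x$.

Choose such a point with $1\in I(x)$. We cannot have $I(x)=\{1\}$, because $\gamma(\beta_h)<b$. Hence $I(x)$ contains another index, say $2$, and the sum in \eqref{eq:faceeq} is zero. The terms of this sum have nonpositive pairwise sums, so all these pairwise sums vanish. In particular, $a_1+a_2=1$. Together with Lemma~\ref{lem:disjoint}(ii), this shows that $h':=k_2$ satisfies \eqref{eq:succ}.

\medskip
\noindent\textit{Step 3: The active hyperplanes form exactly $n$ chains.} A \emph{chain} is a finite sequence $h^1,\dots,h^r$ of oriented active hyperplanes, each a successor of the previous one, with $\alpha_{h^1}=0$ and $\beta_{h^r}=1$. Reversing the order and all the orientations gives another chain, which we identify with the first.

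Every active hyperplane lies in a chain. Indeed, we apply Step~2 repeatedly, with both orientations. The process stops, because $\gamma$ is bounded and \eqref{eq:slope} gives $\gamma(\beta_h)-\gamma(\alpha_h)=1$ whenever $0<\alpha_h<\beta_h<1$.

In a chain, \eqref{eq:succ} implies that
\begin{equation}\label{eq:nested}
\{t_{h^l}<1\}\subset\{t_{h^{l'}}=0\}\qquad\text{for }l<l'.
\end{equation}
The sets $\{0<t_{h^l}<1\}$ are therefore pairwise disjoint, and their measures $\beta_{h^l}-\alpha_{h^l}$ add up to $1$. It follows that no two members of a chain cross, and that each essential cube is crossed by exactly one member.

We claim that the chain through $h$ is unique. Let $h=h^l$ in some chain, with $\beta_h<1$, and let $F$, $Q_1$, $Q_2$, $h'$ be as in Step~2. Some member of the chain crosses $Q_2$. It is not a hyperplane of $F$, since these cross $h$. So it is $h'$, say $h'=h^{l'}$ up to orientation. As $t_h=1$ on $Q_2$, \eqref{eq:nested} gives $l'>l$. The orientations agree, because both coordinates vanish on $Q_1$. Now $\alpha_{h'}=\beta_h$ forces $l'=l+1$. Thus the next member of the chain is determined by $h$, and so is the previous one. This proves the claim.

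The chains therefore partition the active hyperplanes. An essential cube is crossed by $n$ hyperplanes, exactly one from each chain. Hence there are exactly $n$ chains.

\medskip
\noindent\textit{Step 4: Identifying $E$ with a Wulff shape.} Let $\mathfrak c_1,\dots,\mathfrak c_n$ be the chains, and define
\[
\Phi:X\to\R^n,\qquad \Phi_i:=\sum_{h\in\mathfrak c_i}t_h.
\]
A cube of $X$ is crossed by at most one member of each chain. On each cube, $\Phi$ is thus a coordinate projection followed by a signed permutation and a translation. By the symmetries of $W$, the map $\Phi$ is $1$-Lipschitz from $d_W$ to $\|\cdot\|_W$. It maps each essential cube isomorphically onto a unit lattice cube. By \eqref{eq:nested} and Lemma~\ref{lem:disjoint}(i), distinct essential cubes have distinct images.

After discarding a null set, $E$ lies in the essential cubes. The set $E':=\Phi(E)$ has the same volume as $E$, and the same perimeter inside the cubes. We compare the facet terms. Let $x$ be a point of a facet $F$ at which the trace of $1_E$ from an essential cube $Q$ is $1$. If $J_F(1_E)(x)=0$, then the trace from another essential cube $Q'\supset F$ is also $1$ at $x$. The cubes $\Phi(Q)$ and $\Phi(Q')$ are the two lattice cubes that contain $\Phi(F)$, so $\Phi(x)$ does not contribute to $P_W(E')$. Therefore
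\[
P_W(E')\leq P_W(E)=n|W|.
\]
In $\R^n$, a set of volume $|W|$ has perimeter at least $n|W|$, with equality only for translates of $W$, up to null sets \cite{Taylor,FM}. So $E'$ is a translate $W'$ of $W$, up to a null set, and $P_W(E')=P_W(E)$.

Consider a lattice facet that meets $\inte W'$, and write the adjacent lattice cubes as $\Phi(Q)$ and $\Phi(Q')$. If $Q$ and $Q'$ did not share the corresponding facet, that facet of $Q$ would lie in no other essential cube. It would then contribute to $P_W(E)$ and not to $P_W(E')$, which is impossible. Hence the inverses of $\Phi$ on the essential cubes agree across all such facets.

These inverses thus define a continuous map $\iota:\inte W'\to X$. Since $W'$ is convex, $\iota$ is $1$-Lipschitz, and it extends to $W'$. Since $\Phi\circ\iota$ is the identity and $\Phi$ is $1$-Lipschitz, $\iota$ is an isometric embedding. Finally, $E=\iota(W')$ up to a null set. This completes the proof of Theorem~\ref{thm:main}.\qed

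\section{On the discrete problem}\label{sec:discrete}

Theorem~\ref{thm:vertex} does not follow by applying Theorem~\ref{thm:main} to the union of the cubes of $A$, because one cube of $\partial A$ may touch $A$ along several facets. We use the monotonicity in Proposition~\ref{prop:field}(ii) to bound the total flux that enters such a cube.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We may assume that $A\neq\emptyset$. Let $W$ be the unit ball of $\ell^1$, so that $|W|=2^n/n!$. Take $\cQ:=A\cup\partial A$ and $\varepsilon>0$. Let $\rho$ equal $c_\varepsilon$ on the cubes of $A$ and $\varepsilon c_\varepsilon$ on those of $\partial A$, where
\[
c_\varepsilon:=(\#A+\varepsilon\,\#\partial A)^{-1}.
\]
On each $Q\in\cQ$, let $Z$ be the average of the fields $Z^\sigma$ of Proposition~\ref{prop:field}, and let $z_Q$ be its outward normal component. Then $Z\in W$, each $Z_i$ is increasing in the $i$-th coordinate, and \eqref{eq:jump} holds for the functions $z_Q$. By \eqref{eq:jac},
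\begin{equation}\label{eq:d1}
n(|W|c_\varepsilon)^{1/n}\,\#A\leq\sum_{Q\in A}\int_Q\dv Z=\sum_F\int_F\ \sum_{Q\in A,\ Q\supset F}z_Q.
\end{equation}

If $F$ lies in two or more cubes of $A$, the inner sum is nonpositive by \eqref{eq:jump}. If $F$ lies in exactly one cube $Q\in A$, then it also lies in some $Q'\in\partial A$, since there are no free facets. In this case \eqref{eq:jump} gives $z_Q\leq(z_{Q'})_-$. Hence the right-hand side of \eqref{eq:d1} is at most
\[
\sum_{Q'\in\partial A}\int_{\partial Q'}(z_{Q'})_-.
\]

Fix $Q'\in\partial A$ and a coordinate line of $Q'$ in the $i$-th direction. At its two endpoints, $(z_{Q'})_-$ equals $(Z_i|_{x_i=0})_+$ and $(Z_i|_{x_i=1})_-$. By monotonicity, at every point $x$ of the line,
\[
(Z_i|_{x_i=0})_++(Z_i|_{x_i=1})_-\leq(Z_i(x))_++(Z_i(x))_-=|Z_i(x)|.
\]
Integrating over $Q'$ and summing over $i$, we get
\[
\int_{\partial Q'}(z_{Q'})_-\leq\int_{Q'}\sum_{i=1}^n|Z_i|\leq1.
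\]
Thus the left-hand side of \eqref{eq:d1} is at most $\#\partial A$. Letting $\varepsilon\to0$ proves the inequality.

For optimality, index the cubes of $\R^n$ by $\mathbb{Z}^n$, and let $A$ be the $\ell^1$ ball of integer radius $r$. As $r\to\infty$, we have $\#A\sim2^nr^n/n!$ and $\#\partial A\sim n2^nr^{n-1}/n!$. The ratio of the two sides of the inequality therefore tends to $1$.
\end{proof}

\end{document}
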